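\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Id}{\operatorname{Id}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf A polynomial Razmyslov--Kemer theorem\\
for algebras of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an algebra with an arbitrary set of multilinear operations over a
field of characteristic zero, and suppose that its cocharacter lies in the
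$(k,l)$ hook. We prove that the values in $A$ of the identities of all algebras
of rank $k|l$ form a nilpotent ideal of index $O(h^5)$, where $h=\max(k,l)$.
For algebras with the Capelli identities of order $h+1$ we lower the bound to
$\binom{h+2}{3}+h+1$. The method of Razmyslov and Zubrilin applies to this second
case and gives an exponential bound. Our proofs construct a supertrace from the
group algebra of the symmetric group. As an application, a Lie algebra of
associative type has an ideal of polynomially bounded nilpotency class modulo
which its adjoint algebra satisfies the identities of supermatrices.
\end{abstract}

\section{Introduction}\label{sec:int}

{\bf 1.1. Capelli identities and hooks.}\quad
An algebra satisfies the {\it Capelli identities of order $h+1$\/} if it is
annihilated by every multilinear polynomial which alternates in $h+1$ variables.
This holds for algebras of dimension $h$. Razmyslov~\cite{r:jr} discovered a
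partial converse: modulo a nilpotent ideal, an associative algebra with such
identities behaves as a finite-dimensional algebra over a commutative ring. This
was the first step towards the Razmyslov--Kemer--Braun theorem on the nilpotency
of the radical; see \cite{br:bkr}, \cite{b:nr}, \cite{k:ci}. Algebras with
arbitrary operations were treated in Razmyslov's rank theorem~\cite{r:ia} and by
Zubrilin~\cite{z:ac}, who showed that the Capelli identities make the algebra
representable modulo a strongly nilpotent ideal; see also
\cite[Sec.~2.2.5]{bbry:jc}. Zubrilin's argument descends through the orders of
the Capelli identities. The nilpotency indices of the steps multiply, and the
resulting bound is exponential in $h$.

The Grassmann algebra satisfies no Capelli identity. The condition which does
hold for all associative PI-algebras is that the cocharacter lies in a
hook~\cite{ar:pi}. It also singles out the Lie algebras {\it of associative
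type\/}~\cite{m:gv}. For associative algebras, Kemer~\cite{k:ii} obtained the
corresponding nilpotency theorem, with supermatrices in place of matrices. He
passed to a finitely generated superalgebra and used Capelli identities there.
Their order depends on the number of generators, and the standard proof bounds
it by a count of words which is again exponential.

This leaves two questions. Does a hook alone force a nilpotency theorem, whatever
the operations are? Can the index be bounded by a polynomial in the size of the
hook? We answer both affirmatively. We know of no earlier polynomial bound for
algebras of arbitrary signature, even under the Capelli identities.

\medskip
\noindent
{\bf 1.2. Nilpotency theorems.}\quad
Let $\kk$ be a field of characteristic zero. A {\it signature\/} is any set of
symbols of multilinear operations of positive arities. We fix one, write $F$ for
the free algebra of countable rank, and $\Id(A)\subset F$ for the ideal of
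identities of an algebra $A$. An ideal $I\subset A$ is {\it strongly nilpotent of
index at most $t$\/} if every multilinear monomial vanishes when $t$ of its
arguments belong to $I$.

Permutations act on polynomials by renaming variables. Let $Y$ be a subset of the
variables of a multilinear polynomial $\Psi$. We say that $\Psi$ has {\it type
$\la$ in $Y$\/} if $e_\la\Psi=\Psi$, where $e_\la\in\kk[\Sym_Y]$ is the central
idempotent of the Young diagram $\la$. The {\it hook\/} $H(k,l)$ is the set of
diagrams with $\la_{k+1}\leqslant l$. The cocharacter of $A$ {\it lies in\/}
$H(k,l)$ if every multilinear polynomial whose type in the set of all its
variables is outside $H(k,l)$ is an identity of $A$. By the branching rule, the
same then holds for the type in any subset of the variables. The hook $H(h,0)$
corresponds to the Capelli identities of order $h+1$.

Let $E$ be the Grassmann algebra of countable rank and let $V=\kk^{k|l}$. An
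{\it algebra of rank $k|l$\/} is the even part of $E\otimes V$, on which each
operation of arity $n$ is the contraction with some even element of
$E\otimes V\otimes(V^*)^{\otimes n}$. Grassmann envelopes of superalgebras of
dimension $k|l$ are examples. Denote by $J_{k|l}\subset F$ the ideal of the
identities common to all algebras of rank $k|l$, and by $J_{k|l}(A)$ the ideal of
their values in $A$.

\begin{thm}\label{thm:hook}
Suppose that the cocharacter of $A$ lies in $H(k,l)$ and that
$h=\max(k,l)\geqslant1$. Then $J_{k|l}(A)$ is strongly nilpotent of index at most
\begin{equation}\label{index}
27\,(k+1)(l+1)\,h^3+1.
\end{equation}
\end{thm}

\begin{thm}\label{thm:cap}
Suppose that $A$ satisfies the Capelli identities of order $h+1$, where
$h\geqslant1$. Then $J_{h|0}(A)$ is strongly nilpotent of index at most
$\binom{h+2}{3}+h+1$.
\end{thm}

The bounds do not depend on the signature, on the number of generators of $A$, or
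on the degrees of the identities in $J_{k|l}$. We do not claim that the exponents
are optimal. The best possible index in Theorem~\ref{thm:hook} is at least
$(k+1)(l+1)$; see Remark~\ref{rem:lower}.

\medskip
\noindent
{\bf 1.3. Multiplication algebras.}\quad
Let $M_{k,l}(E)$ be the algebra of even supermatrices over $E$.
Theorem~\ref{thm:hook} implies that the multiplication algebra of $A/J_{k|l}(A)$
satisfies all identities of $M_{k,l}(E)$. For Lie algebras of associative type
this gives the statement in the abstract. For associative algebras it gives an
explicit form of Kemer's theorem, and for simple algebras it extends Razmyslov's
rank theorem to hooks. These consequences are proved in Sec.~\ref{subsec:cor}.

\medskip
\noindent
{\bf 1.4. Traces from Young diagrams.}\quad
Razmyslov and Zubrilin simulate the trace of an operator by applying it to each
variable of an alternating set in turn. A second alternating set makes these
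traces commute. We keep this idea, with two changes.

First, a set of variables of any type $\la$ can be used instead of an alternating
set. Such a set supports a Cramer rule (Lemma~\ref{lem:cramer}), and hence a
partial supertrace. The calculation treats restriction as a strand dual to
induction, in the spirit of Khovanov's graphical calculus~\cite{kh:ha}.

Second, we do not discard the sets after they have been used. Every error term
in the trace calculus adds a box near the main diagonal of one diagram, and
removes at most one box, farther from the diagonal, from another. So a single
potential increases at every step, and the number of steps is polynomial. For
Capelli identities the process reduces to the chip-firing game of \cite{al:db}.

\section{Diagrams and the Cramer rule}\label{sec:dia}

\subsection{Identities of rank $k|l$}

A monomial in $F$ is a rooted tree. An {\it operator\/} is a multilinear monomial
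with a marked variable, the identity operator being allowed. We write $a(g)$ for
the result of substituting $g$ for the marked variable of $a$, and $ab$ for the
composition of operators.

A {\it diagram\/} has vertices of three kinds. There is one root, with one input
and no output. There are leaves, labelled by distinct variables, with one output
and no input. There are nodes, labelled by operations, with ordered inputs and
one output. The {\it edges\/} are given by a bijection between all outputs and
all inputs. Diagrams are taken up to isomorphism. (Young diagrams will always be
denoted by $\la,\kappa,\rho$, and the diagrams just defined by $\Gamma$.)

The component of the root is a monomial. Every other component is an oriented
cycle with trees attached, and is called a {\it wheel\/}. Cutting an edge of the
cycle turns the wheel into an operator. Two different cuts give operators of the
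form $ab$ and $ba$.

Suppose that $m$ edges of $\Gamma$ are marked and numbered. For $\si\in\Sym_m$
let $\Gamma^\si$ be the diagram in which the output of the $s$-th marked edge is
joined to the input of the $\si(s)$-th one. Set $m=(k+1)(l+1)$ and let $\chi$ be
the character of $\Sym_m$ associated with the rectangle $\rho$ having $k+1$ rows
and $l+1$ columns. The following is the familiar argument of the theory of trace
identities; cf.~\cite{r:ia}.

\begin{lem}\label{lem:sft}
In the vector space with the basis of all diagrams, every multilinear
$f\in J_{k|l}$ is a linear combination of elements
\begin{equation}\label{rel}
\sum_{\si\in\Sym_m}\chi(\si)\,\Gamma^\si,
\end{equation}
where $\Gamma$ has $m$ marked edges and its leaves are the variables of $f$.
\end{lem}

\begin{proof}
Since the operations can be rescaled, we may assume that each of them occurs the
same number of times in all monomials of $f$. Number the nodes and average over
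the renumberings which preserve their labels. This represents $f$ by a linear
combination $\sum c_\pi\pi$ of bijections from a set of $N$ outputs to a set of
$N$ inputs.

By linearization, its contraction vanishes when each node carries its own even
tensor. Take all these tensors to be products of even vectors and even covectors
over $E$, and place an even covector at the root. We get
$\sum_\pi c_\pi\prod_{i}\langle\xi_{\pi(i)},v_i\rangle=0$ for all even $v_i$ and
$\xi_i$. This means that $\sum c_\pi\pi$ acts as zero on $V^{\otimes N}$. By the
theorem of Berele--Regev and Sergeev~\cite{br:hy, s:ta}, the kernel of the action
of $\kk[\Sym_N]$ on $V^{\otimes N}$ is the sum of the blocks outside $H(k,l)$.
These are the blocks of the Young diagrams containing $\rho$, so the kernel is
spanned by the elements $\pi e_\rho\pi'$. Each of them gives a multiple of an
element \eqref{rel}.
\end{proof}

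\subsection{The Cramer rule for a Young diagram}

The box $(i,j)$ has content $j-i$. We denote addable and removable boxes of $\la$
by their contents, and write $\la+c$ and $\la-d$ for the resulting Young diagrams.
Let $n_c$ be the number of boxes of $\la$ of content $c$. An integer
$r\geqslant0$ is {\it regular\/} for $\la$ if
\[
n_r=n_{r+1}\qquad\text{and}\qquad n_{-r}=n_{-r-1}.
\]
When $r$ is fixed, a box of content $c$ is called {\it inner\/} if
$|c|\leqslant r$ and {\it outer\/} otherwise.

\begin{lem}\label{lem:reg}
{\rm(i)} If $r$ is regular, then $\la$ has equally many outer addable boxes and
outer removable boxes.

{\rm(ii)} If $\la\in H(k,l)$ and $h=\max(k,l)$, then $n_c\leqslant h$ for all
$c$, and at most $2h$ integers $r\geqslant0$ are not regular.
\end{lem}

\begin{proof}
For $c\ne0$ the number $n_{c-1}-2n_c+n_{c+1}$ equals $1$ if $\la$ has an addable
box of content $c$, equals $-1$ if it has a removable one, and is zero otherwise.
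Its sums over $c>r$ and over $c<-r$ are $n_r-n_{r+1}$ and $n_{-r}-n_{-r-1}$. This
gives (i). For (ii), the box $(h+1,h+1)$ is not in $\la$, so $n_0\leqslant h$.
The sequences $n_r$ and $n_{-r}$ are nonincreasing in $r\geqslant0$, and so each
of them drops at most $h$ times.
\end{proof}

Let $\la$ have $R$ boxes and let $Y=\{y_1,\dots,y_R\}$. We write
$e^{(i)}_{\la-d}$ for the central idempotent of $\la-d$ in the group algebra of
the permutations of $Y\setminus\{y_i\}$. It commutes with $e_\la$.

\begin{lem}\label{lem:cramer}
Let $r$ be regular for $\la$. There are rational numbers $\gamma_d$, indexed by
the outer removable boxes, with the following property. For a variable
$z\notin Y$ set
\begin{equation}\label{phi}
\vp_i=\sum_d\gamma_d\,e_\la\,e^{(i)}_{\la-d},
\qquad
u=\sum_{i=1}^R (y_i\ z)\,\vp_i .
\end{equation}
If a multilinear polynomial $\Psi$ involves $z$ and has type $\la$ in $Y$, then
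\[
\Psi-u\Psi=\sum_c e_{\la+c}\,(\Psi-u\Psi),
\]
summed over the inner addable boxes $c$, where the idempotents act on
$Y\cup\{z\}$.
\end{lem}

\begin{proof}
Let $V_\kappa$ be an irreducible module over the symmetric group of $Y\cup\{z\}$.
It suffices to arrange that $e_\la-u$ acts as zero on $V_\kappa$ unless
$\kappa=\la+c$ with $c$ inner. Since $u=ue_\la$, this is automatic if $\kappa$
does not contain $\la$.

Let $\kappa=\la+c$. The element $u_d=\sum_i(y_i\ z)\,e_\la e^{(i)}_{\la-d}$
commutes with $\Sym_Y$. It acts by a scalar on the unique copy of $V_\la$ in
$V_\kappa$, and by zero on the other $\Sym_Y$-components. Its $R$ summands are
conjugate. In Young's seminormal form the transposition of the last two entries
has the diagonal coefficient $1/(c-d)$ at each tableau which ends with the boxes
$d,c$; see \cite{ov:na}. Computing the trace of $u_d$, we find that the scalar is
\[
\frac{R\,\dim V_{\la-d}}{\dim V_\la}\cdot\frac1{c-d}.
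\]
For outer $c$ and $d$ the Cauchy matrix $[1/(c-d)]$ is square by
Lemma~\ref{lem:reg}(i), and hence invertible. So the $\gamma_d$ can be chosen to
make the scalar of $u=\sum\gamma_du_d$ equal to $1$ for every outer $c$.
\end{proof}

Empty sums are zero here, so the lemma also covers the case where $\la$ has no
outer removable box. Note that
\begin{equation}\label{equiv}
\pi\,\vp_i\,\pi^{-1}=\vp_{\pi(i)}\qquad\text{for all}\quad\pi\in\Sym_Y .
\end{equation}

\section{Algebras with cocharacter in a hook}\label{sec:hook}

Throughout this section the cocharacter of $A$ lies in $H(k,l)$, and
\[
h=\max(k,l)\geqslant1,\qquad m=(k+1)(l+1)\geqslant2,\qquad L=3h .
\]

\subsection{A filtration by weight}\label{subsec:filt}

We consider sequences $\La=(\la^1,\dots,\la^{3m})$ of possibly empty Young
diagrams, all of whose boxes have contents $|c|<L$. The {\it weight\/} $\wt\La$
is the sum of the numbers $L-|c|$ over all boxes of all the $\la^s$. If all
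$\la^s$ lie in the hook, then Lemma~\ref{lem:reg}(ii) gives
\begin{equation}\label{maxwt}
\wt\La\leqslant 3m\,h\sum_{|c|<L}(L-|c|)=3mhL^2=27\,mh^3 .
\end{equation}

A multilinear polynomial has {\it type\/} $\La$ if it has type $\la^s$ in $Y_s$
for each $s$, where $Y_1,\dots,Y_{3m}$ are specified disjoint sets of its
variables, called the {\it blocks\/}. Take a polynomial of any type $\La$ with
$\wt\La\geqslant p$. Substitute elements of $J_{k|l}$ for $t$ variables outside
the blocks, and arbitrary elements of $F$ for all other variables. Let
$M(p,t)\subset F$ be the span of $\Id(A)$ and of all elements obtained in this
way.

\begin{prop}\label{prop:step}
For all $p,t\geqslant0$ we have $M(p,t+1)\subset M(p+1,t)$.
\end{prop}

This implies Theorem~\ref{thm:hook}. Indeed, let $t$ be the number \eqref{index}.
Then $M(0,t)\subset M(t,0)$, and $M(t,0)=\Id(A)$ by \eqref{maxwt}. On the other
hand, taking all blocks empty, we see that $M(0,t)$ contains every monomial in
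which $t$ arguments belong to $J_{k|l}$.

We now set up the proof of the proposition. Fix a type $\La$ with blocks $Y_s$.
We may assume that all $\la^s$ lie in the hook, since otherwise every polynomial
of type $\La$ is an identity. Each $\la^s$ has at least $h$ regular values among
$0,1,\dots,L-1$. As $3mh=mL$, one of these values $r$ is regular for at least $m$
of the $\la^s$. We fix this $r$ and number the blocks so that it is regular for
$\la^1,\dots,\la^m$. For $s\leqslant m$ write $Y_s=\{y_{s,1},y_{s,2},\dots\}$,
and let $\vp_{s,i}$ be the elements \eqref{phi} for this block.

Fix also $t$ variables $w_1,\dots,w_t$ outside the blocks. They will be called
{\it spectators\/}. They occur in every polynomial under consideration, and are
never permuted or replaced. Consider the polynomials of types $\La'$ with
$\wt\La'>\wt\La$ whose blocks contain no spectators. Substitute monomials for
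their variables other than the spectators, keeping the result multilinear. We
call a polynomial {\it negligible\/} if it is a linear combination of such
results and of identities of $A$, and we write $\equiv$ for equality modulo
negligible polynomials. This relation is preserved by renaming variables and by
substituting monomials for them, the spectators excepted.

Two ways of increasing the weight will occur:
\begin{itemize}
\item[(G)] an inner box is added to some $\la^s$;
\item[(M)] an inner box is added to some $\la^s$ and an outer box is removed
from some $\la^q$ with $q\ne s$.
\end{itemize}
Both raise the weight by at least one and keep all contents in the range $|c|<L$.

The ideal $J_{k|l}$ is spanned by the values of its multilinear elements. Hence
Proposition~\ref{prop:step} will follow once we prove that
\begin{equation}\label{goal}
\Phi(f)\equiv0 .
\end{equation}
Here $\Phi$ is a polynomial of type $\La$, the element $f\in J_{k|l}$ is
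multilinear in new variables, and $\Phi(f)$ is obtained by substituting $f$ for
one variable of $\Phi$ which is neither a spectator nor in a block.

\subsection{Partial traces}

Let $S\subset\{1,\dots,m\}$. Suppose that we are given a multilinear polynomial
$\Psi$ containing the blocks $Y_s$ with $s\in S$, a family of multilinear
monomials $G=(g_s)_{s\in S}$, and distinct variables $z_s$ with $s\in S$. We
require that the sets of variables of $\Psi$ and of the $g_s$ are disjoint, that
the $g_s$ contain no block variables, and that each $z_s$ occurs in $\Psi$ or in
one of the monomials. The $z_s$ are neither spectators nor block variables. We
call them the {\it free ends\/}. Set
\begin{equation}\label{open}
\langle\Psi;G\rangle=\sum_{(i_s)_{s\in S}}
\Big(\prod_{s\in S}\vp_{s,i_s}\cdot\Psi\Big)
\Big|_{y_{s,i_s}\mapsto g_s}\ \Big|_{z_s\mapsto y_{s,i_s}} .
\end{equation}
The first substitution is made for all $s\in S$, and then the second one is made
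for all $s\in S$. Thus $g_s$ takes the place of a variable of the $s$-th block,
and that variable moves to the place of $z_s$.

By \eqref{equiv}, the map $\Psi\mapsto\langle\Psi;G\rangle$ commutes with the
permutations of each $Y_s$ with $s\in S$. It clearly commutes with permutations
of the variables of the other blocks. So it preserves the types in all blocks.
Being a linear combination of substitutions, it also preserves $\equiv$.

If $z_s$ does not occur in $g_s$, we can {\it contract\/} the index $s$. This
means that we substitute $g_s$ for $z_s$, wherever $z_s$ occurs, and delete $s$
from $S$. Denote the result by $(\Psi',G')$.

\begin{lem}\label{lem:contr}
Let $\Psi$ have type $\La$ and suppose that $z_s$ does not occur in $g_s$. If
$z_s$ occurs in $\Psi$, or if $g_s$ contains at most one free end, then
$\langle\Psi;G\rangle\equiv\langle\Psi';G'\rangle$.
\end{lem}

\begin{proof}
Let $u$ be the element \eqref{phi} for the block $Y_s$ and the variable $z_s$.
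Write $G^\circ$ for the family $G$ with the index $s$ omitted. There are three
cases.

Suppose that $z_s$ occurs in $\Psi$. Then
\[
\langle\Psi';G'\rangle-\langle\Psi;G\rangle
=\big\langle\,(\Psi-u\Psi)|_{z_s\mapsto g_s}\,;\,G^\circ\big\rangle .
\]
By Lemma~\ref{lem:cramer}, $\Psi-u\Psi$ is a sum of polynomials whose types arise
from $\La$ by (G), with $Y_s\cup\{z_s\}$ as the new $s$-th block. So the
difference is negligible.

Suppose that $g_s$ contains no free end. The polynomial
$\Xi=\langle\Psi;G^\circ\rangle$ has type $\La$ and still contains $z_s$. We have
\[
\langle\Psi';G'\rangle-\langle\Psi;G\rangle=(\Xi-u\,\Xi)|_{z_s\mapsto g_s},
\]
which is negligible for the same reason.

Finally, suppose that $g_s=a(z_q)$, where $q\ne s$ and the operator $a$ contains
no other free end. Let $G^{\circ\circ}$ be the family $G$ with both $s$ and $q$
omitted. For each variable $y_{q,i}\in Y_q$ put
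\[
\Xi_i=\big\langle\,(\vp_{q,i}\Psi)|_{y_{q,i}\mapsto g_q}\,;\,
G^{\circ\circ}\big\rangle .
\]
This polynomial contains $z_s$, but neither $z_q$ nor $y_{q,i}$. It has the
original types in all blocks other than $Y_q$. By \eqref{phi}, it is a sum of
polynomials which moreover have types $\la^q-d$ in $Y_q\setminus\{y_{q,i}\}$,
where the boxes $d$ are outer. Definition \eqref{open} gives
\[
\langle\Psi';G'\rangle-\langle\Psi;G\rangle
=\sum_i(\Xi_i-u\,\Xi_i)|_{z_s\mapsto a(y_{q,i})} .
\]
By Lemma~\ref{lem:cramer}, each $\Xi_i-u\,\Xi_i$ is a sum of polynomials whose
types arise from $\La$ by (M). Hence the difference is negligible.
\end{proof}

For an operator $a$ in new variables and $1\leqslant s\leqslant m$ define
\begin{equation}\label{delta}
\de_s(a)\,\Psi=\langle\Psi;a(z_s)\rangle
=\sum_i(\vp_{s,i}\Psi)\big|_{y_{s,i}\mapsto a(y_{s,i})},
\end{equation}
and set $\de=\de_1$. These maps preserve the type $\La$ and the relation
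$\equiv$. The maps $\de_s(a)$ and $\de_q(b)$ commute if $s\ne q$.

\begin{lem}\label{lem:trace}
For $\Psi$ of type $\La$ we have
\[
\de_s(a)\Psi\equiv\de(a)\Psi,\qquad
\de(ab)\Psi\equiv\de(ba)\Psi,\qquad
\de(a)\de(b)\Psi\equiv\de(b)\de(a)\Psi .
\]
\end{lem}

\begin{proof}
Take $S=\{s,q\}$ with $g_s=b(z_q)$ and $g_q=a(z_s)$. By Lemma~\ref{lem:contr} we
may contract either index. This gives $\de_q(ab)\Psi\equiv\de_s(ba)\Psi$ for all
$s\ne q$. The case where $b$ is the identity operator yields the first relation,
and the second one follows. Finally,
\[
\de(a)\de(b)\Psi\equiv\de_1(a)\de_2(b)\Psi=\de_2(b)\de_1(a)\Psi
\equiv\de(b)\de(a)\Psi . \qedhere
\]
\end{proof}

Given $\Psi$ and $G$ as in \eqref{open}, join the root of $g_s$ to the place of
$z_s$ for every $s\in S$. Some of the monomials then form trees which are
substituted into $\Psi$, giving a polynomial $\widetilde\Psi$. The others form
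wheels. Cut these wheels into operators $a_1,\dots,a_p$ and set
\begin{equation}\label{closure}
\Psi[G]=\de(a_1)\cdots\de(a_p)\,\widetilde\Psi .
\end{equation}
If $\Psi$ has type $\La$, then by Lemma~\ref{lem:trace} this polynomial does not
depend, modulo negligible ones, on the cuts or on the order of the wheels.

\begin{prop}\label{prop:close}
If $\Psi$ has type $\La$, then $\langle\Psi;G\rangle\equiv\Psi[G]$.
\end{prop}

\begin{proof}
We use induction on $|S|$, the case of the empty set being trivial. Contraction
of an index does not change $\Psi[G]$. If some $z_s$ occurs in $\Psi$, we
contract $s$ by Lemma~\ref{lem:contr}.

Otherwise the $|S|$ free ends are distributed among the $|S|$ monomials, so that
some $g_s$ contains at most one of them. If $g_s$ does not contain $z_s$, we
apply Lemma~\ref{lem:contr} again. If $g_s=a(z_s)$, then $g_s$ closes into a wheel
by itself, and
$\langle\Psi;G\rangle=\de_s(a)\langle\Psi;G^\circ\rangle$, with $G^\circ$ as
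above. It remains to use the induction hypothesis and Lemma~\ref{lem:trace}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hook}}\label{subsec:proof}

We must verify \eqref{goal}. Let $\Gamma$ be a diagram whose leaves are the
variables of $f$. If its root component is the monomial $g$ and its wheels are
cut into the operators $a_1,\dots,a_p$, put
\begin{equation}\label{theta}
\Theta(\Gamma)=\de(a_1)\cdots\de(a_p)\,\Phi(g).
\end{equation}
By Lemma~\ref{lem:trace}, this defines a linear map from the span of the diagrams
to the polynomials modulo negligible ones. We have $\Theta(f)=\Phi(f)$. By
Lemma~\ref{lem:sft}, it is enough to show that $\Theta$ annihilates the elements
\eqref{rel}.

Cut the $m$ marked edges of $\Gamma$ and label their former inputs by new
variables $z_1,\dots,z_m$. The resulting components are the monomials
$g_1,\dots,g_m$ which end at the marked edges, the root component, and the wheels
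whose cycles contain no marked edge. Applying formula \eqref{theta} to the root
component and to these wheels, we get a polynomial $\Psi$ of type $\La$. It may
contain some of the $z_s$.

For $\si\in\Sym_m$, let $(\Psi^\si,G^\si)$ be obtained from $\Psi$ and
$G=(g_1,\dots,g_m)$ by renaming $z_{\si(s)}$ as $z_s$ for all $s$. Then
Proposition~\ref{prop:close} gives
\[
\Theta(\Gamma^\si)\equiv\Psi^\si[G^\si]\equiv\langle\Psi^\si;G^\si\rangle
=\sum_{i=(i_1,\dots,i_m)}\Xi_i\,\big|_{z_{\si(s)}\mapsto y_{s,i_s}},
\]
where
\[
\Xi_i=\big(\vp_{1,i_1}\cdots\vp_{m,i_m}\Psi\big)\big|_{y_{s,i_s}\mapsto g_s} .
\]
Each $\Xi_i$ is an ordinary multilinear polynomial. It contains
$z_1,\dots,z_m$ and does not depend on $\si$. Since $\chi(\si)=\chi(\si^{-1})$,
the sum $\sum_\si\chi(\si)\,\Theta(\Gamma^\si)$ is congruent to a multiple of
\[
\sum_i\,(e_\rho\,\Xi_i)\big|_{z_s\mapsto y_{s,i_s}},
\]
with $e_\rho$ acting on $z_1,\dots,z_m$. As $\rho\notin H(k,l)$, every
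$e_\rho\,\Xi_i$ is an identity of $A$. This proves \eqref{goal}, and with it
Proposition~\ref{prop:step} and the theorem. \qed

\subsection{Consequences}\label{subsec:cor}

The {\it multiplication algebra\/} of $A$ is the associative algebra generated by
the maps $A\to A$ obtained by fixing all arguments of an operation except one.

\begin{cor}\label{cor:mult}
If the cocharacter of $A$ lies in $H(k,l)$, then $A$ has a strongly nilpotent
ideal $I$ of index at most \eqref{index} such that the multiplication algebra of
$A/I$ satisfies all identities of $M_{k,l}(E)$. In particular, this applies to
the adjoint algebra of any Lie algebra of associative type.
\end{cor}

\begin{proof}
On an algebra of rank $k|l$, every multiplication operator acts as an element of
$M_{k,l}(E)$. Hence $g(a_1,\dots,a_n)(y)\in J_{k|l}$ for each multilinear
identity $g$ of $M_{k,l}(E)$ and any operators $a_1,\dots,a_n$. So we can take
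$I=J_{k|l}(A)$.
\end{proof}

\begin{cor}\label{cor:ass}
Let $A$ be an associative algebra with an identity of degree $d\geqslant2$. Set
$k=(d-1)^2$ and $t=27(k+1)^2k^3+1$. Then, in the free associative algebra,
\[
\Id\big(M_{k,k}(E)\big)^{2t}\subset\Id(A).
\]
\end{cor}

\begin{proof}
By the Amitsur--Regev theorem the cocharacter of $A$ lies in $H(k,k)$; see
\cite{ar:pi} and \cite[Ch.~4]{gz:pi}. Using left multiplications in the previous
proof, we find that $g(x_1,\dots,x_n)\,y\in J_{k|k}(A)$ for every multilinear
identity $g$ of $M_{k,k}(E)$ and all $x_i,y\in A$. A product of $t$ such elements
is zero.
\end{proof}

Call $A$ {\it simple\/} if it has no proper nonzero ideals and some operation of
arity at least two is nonzero on $A$.

\begin{cor}\label{cor:simple}
A simple algebra whose cocharacter lies in a hook is finite-dimensional over its
centroid.
\end{cor}

\begin{proof}
The values of the monomials with at least two leaves span a nonzero ideal, and
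hence span $A$. Iterating, we see that there are nonvanishing monomials with
arbitrarily many leaves. So $A$ is not strongly nilpotent, and the ideal $I$ of
Corollary~\ref{cor:mult} is zero. Thus $A$ is a faithful irreducible module over
its multiplication algebra, which is a PI-algebra. By Kaplansky's theorem, $A$ is
finite-dimensional over the center of that algebra, and the center lies in the
centroid.
\end{proof}

\begin{remark}\label{rem:lower}
(i)\quad The nilpotent ideal cannot be omitted, even for Lie algebras. Let $A$ be
the semidirect sum of the three-dimensional Heisenberg algebra and the abelian
ideal $\kk[x]$, on which it acts by $x$, $d/dx$ and $1$. A monomial with two
arguments in $\kk[x]$ vanishes, so $A$ satisfies the Capelli identities of order
five. Its multiplication algebra maps onto the Weyl algebra, which is not PI.

(ii)\quad The index must grow at least quadratically when $k=l$. Take the
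signature with two unary operations $a,b$ and one binary operation. Let $A$ be
the quotient of $F$ by the span of the monomials with at least $m=(k+1)(l+1)$
leaves. Its cocharacter lies in $H(k,l)$, because every Young diagram with fewer
than $m$ boxes does. Choose a nonzero identity $g$ of $M_{k,l}(E)$ in two
variables. Then $g(a,b)(x)\in J_{k|l}$, and a product of $m-1$ such elements in
distinct variables is nonzero in $A$. So the index of $J_{k|l}(A)$ is at least
$m$. \qed
\end{remark}

\section{Algebras with Capelli identities}\label{sec:cap}

In this section $A$ satisfies the Capelli identities of order $h+1$. Here two
alternating sets can do the work of the $m$ blocks, and this gives the cubic
bound.

For a finite multiset $C$ of nonnegative integers, consider the multilinear
polynomials which alternate in disjoint sets of variables whose sizes form $C$.
Substitute elements of $J_{h|0}$ for $t$ further variables and arbitrary elements
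of $F$ for the rest. Let $N(C,t)$ be the span of the results and of $\Id(A)$.
Zeros in $C$ may be omitted. A single variable is an alternating set, and so
\begin{equation}\label{append}
N(C,t+1)\subset N(C\cup\{1\},t).
\end{equation}

\begin{prop}\label{prop:fire}
For $1\leqslant j\leqslant h$ we have
\[
N(C\cup\{j,j\},t+1)\subset N(C\cup\{j+1,j-1\},t).
\]
\end{prop}

\subsection{Traces and antisymmetrizers}

Fix $t$ spectators and alternating sets of the sizes in $C$. These variables will
not be touched, and all polynomials below alternate in these sets. We now call a
polynomial {\it negligible\/} if it is a linear combination of identities of $A$
and of substitution instances of polynomials which alternate in two further
disjoint sets, of sizes $j+1$ and $j-1$.

Let $D$ be the space of multilinear polynomials alternating both in
$X=\{x_1,\dots,x_j\}$ and in $Y=\{y_1,\dots,y_j\}$. For $\Xi\in D$ and any other
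variable $z$ of $\Xi$ which may be moved, we have the Cramer rule
\begin{equation}\label{cramer}
\Xi\equiv\sum_{i=1}^j(y_i\ z)\,\Xi ,
\end{equation}
since the difference of the two sides alternates in $Y\cup\{z\}$ and in $X$. Set
\[
\de(a)\Psi=\sum_i\Psi|_{y_i\mapsto a(y_i)},\qquad
\de'(a)\Psi=\sum_i\Psi|_{x_i\mapsto a(x_i)} .
\]
These maps preserve $D$ and $\equiv$. The next lemma goes back to Razmyslov and
Zubrilin; cf.~\cite{br:bkr}. We include a proof because the form of the error
term is essential.

\begin{lem}\label{lem:zub}
For $\Psi\in D$ we have $\de(a)\de(b)\Psi\equiv\de(b)\de(a)\Psi$ and
$\de(ab)\Psi\equiv\de(ba)\Psi$.
\end{lem}

\begin{proof}
Let $\tau$ interchange $x_i$ and $y_i$ for all $i$. By Young's rule,
$\Psi=\Psi_0+\dots+\Psi_j$, where $\Psi_i\in D$ and the type of $\Psi_i$ in
$X\cup Y$ has two columns, of lengths $j+i$ and $j-i$. For $i\geqslant1$ the
corresponding irreducible module is generated by a vector which alternates in
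sets of sizes $j+1$ and $j-1$. So $\Psi_i$ is negligible. For $i=0$, the vectors
of the Specht module alternating in $X$ and $Y$ are the multiples of the
polytabloid with the columns $X$ and $Y$, which is fixed by $\tau$. Thus
$\tau\Psi\equiv\Psi$ for all $\Psi\in D$.

It follows that $\de'(a)\Psi=\tau\de(a)\tau\Psi\equiv\de(a)\Psi$. As $\de'(a)$
commutes with $\de(b)$, we get the first relation. The second follows from
$\de(a)\de(b)-\de(b)\de(a)=\de(ba)-\de(ab)$.
\end{proof}

Let $\Psi\in D$. Take monomials $G=(g_1,\dots,g_n)$ and free ends
$z_1,\dots,z_n$ as in Sec.~\ref{sec:hook}, with $X$ and $Y$ in the role of the
blocks. Define $\Psi[G]$ by \eqref{closure} with the present $\de$, and
$(\Psi^\si,G^\si)$ as in Sec.~\ref{subsec:proof}. Set
\[
\{\Psi;G\}=\sum_{i_1,\dots,i_n\ \text{distinct}}
\Psi\big|_{y_{i_s}\mapsto g_s}\ \big|_{z_s\mapsto y_{i_s}}\ \in D .
\]
The following lemma expresses this sum through the trace of an antisymmetrizer.
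Its proof uses a recursion of the kind which gives the MacMahon and Newton
identities for matrices with noncommuting entries; cf.~\cite{mr:mm}.

\begin{lem}\label{lem:anti}
We have
\begin{equation}\label{anti}
\{\Psi;G\}\equiv\sum_{\si\in\Sym_n}\sgn\si\cdot\Psi^\si[G^\si].
\end{equation}
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Both sides are
skew-symmetric in the $g_s$, and also in the $z_s$. After renumbering, we may
therefore assume that one of the following holds:
\begin{itemize}
\item[(a)] $z_n$ occurs in $\Psi$;
\item[(b)] $g_n$ contains no free end;
\item[(c)] $g_s=a_s(z_s)$ for all $s$.
\end{itemize}
In each case we define data $K_1,\dots,K_n$ with $n-1$ monomials. To get $K_n$,
substitute $g_n$ for $z_n$; in case (c), delete $g_n$ and replace $\Psi$ by
$\de(a_n)\Psi$ instead. Let $p<n$. In case (a), obtain $K_p$ by substituting
$g_p$ for $z_n$ and putting $g_n$ in the place of $g_p$ in the list. In cases (b)
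and (c), obtain $K_p$ by substituting $g_n$ for $z_p$ and then renaming $z_n$ as
$z_p$.

Decompose $\Sym_n$ into cosets of $\Sym_{n-1}$. We use the monomial joined to
$z_n$ in case (a), and the free end joined to $g_n$ in the other cases. This shows
that the right hand side of \eqref{anti} is congruent to its value at $K_n$ minus
the sum of its values at $K_1,\dots,K_{n-1}$. So it suffices to prove that
\begin{equation}\label{rec}
\{K_n\}\equiv\{\Psi;G\}+\sum_{p=1}^{n-1}\{K_p\}.
\end{equation}

In case (a), apply \eqref{cramer} to $\Psi$ and $z=z_n$. Then substitute $g_n$
for $z$, make the substitutions which define $\{K_n\}$, and sum over distinct
$i_1,\dots,i_{n-1}$. In case (b), apply \eqref{cramer} to the polynomial
$\Xi=\{\Psi;g_1,\dots,g_{n-1}\}$ and $z=z_n$, and substitute $g_n$ for $z$. In
both cases the left hand side becomes $\{K_n\}$. On the right hand side, the
terms with $i\notin\{i_1,\dots,i_{n-1}\}$ add up to $\{\Psi;G\}$, and those with
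$i=i_p$ add up to $\{K_p\}$.

In case (c), the same separation of terms gives
\[
\de(a_n)\,\{\Psi;g_1,\dots,g_{n-1}\}=\{\Psi;G\}+\sum_{p=1}^{n-1}\{K_p\}.
\]
The left hand side is congruent to $\{K_n\}$ by the induction hypothesis and
Lemma~\ref{lem:zub}. This proves \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fire}]
We need to show that $\Phi(f)\equiv0$ for $\Phi\in D$ and multilinear
$f\in J_{h|0}$. An algebra of rank $j|0$ embeds into one of rank $h|0$, so that
$f\in J_{j|0}$. Define $\Theta$ by \eqref{theta}, which is legitimate by
Lemma~\ref{lem:zub}. By Lemma~\ref{lem:sft}, the element $f$ is a combination of
sums $\sum\sgn\si\cdot\Gamma^\si$ over $\Sym_{j+1}$. Cut the marked edges as in
Sec.~\ref{subsec:proof}. By Lemma~\ref{lem:anti}, the image of such a sum under
$\Theta$ is congruent to $\{\Psi;g_1,\dots,g_{j+1}\}$. This is zero, since one
cannot choose $j+1$ distinct indices from $\{1,\dots,j\}$.
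\end{proof}

\subsection{Proof of Theorem~\ref{thm:cap}}

By \eqref{append} and Proposition~\ref{prop:fire}, each argument from $J_{h|0}$
allows one move on the multiset $C$. We may append $1$, or replace $\{j,j\}$ by
$\{j+1,j-1\}$. Either move raises $\sum_{c\in C}c(c+1)/2$ by exactly one.

For $1\leqslant i\leqslant n+1$ set $C_{n,i}=\{1,\dots,n+1\}\setminus\{i\}$.
Starting from $C_{n,i}$, append $1$ and then make the moves with
$j=1,\dots,i-1$ in turn. The result is $C_{n,i-1}$ if $i>1$, and it is
$\{1,\dots,n+1\}=C_{n+1,n+2}$ if $i=1$. So we can pass from the empty multiset
$C_{0,1}$ to $C_{h,h}$, using only moves with $j\leqslant h$. The number of moves
is
\[
t=\sum_{c\in C_{h,h}}\frac{c(c+1)}2=\binom{h+3}3-\binom{h+1}2
=\binom{h+2}3+h+1 .
\]
Therefore $N(\varnothing,t)\subset N(C_{h,h},0)$. The latter space is $\Id(A)$,
because $C_{h,h}$ contains $h+1$. \qed

\end{document}
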